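\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\THH}{\operatorname{THH}}
\newcommand{\TP}{\operatorname{TP}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\tr}{\operatorname{tr}}
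\newcommand{\val}{\operatorname{val}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\crys}{\mathrm{crys}}
\newcommand{\od}{\mathrm{od}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}

\title[The zeta function of an algebraic stack]{Periodic topological cyclic homology and\\ the zeta function of an algebraic stack}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

In this paper, we ask how far the description of the zeta function by regularized determinants on periodic topological cyclic homology extends beyond smooth and proper schemes. We show that it holds for smooth Artin stacks with a proper adequate moduli space. In general, such a stack is not separated, and its zeta function is not rational. We also show that some form of properness is indispensable: the topological Hochschild homology of a smooth affine curve does not determine its zeta function.

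Let $k$ be a field with $q$ elements and characteristic $p$, let $W = W(k)$ and $K = W[1/p]$, and fix an embedding $\iota \colon K \to \C$. For a smooth and proper $k$-scheme $X$, Hesselholt~\cite{hesselholt} proved the formula
$$\zeta(X,s) = \frac{\det_{\infty}(s\cdot\id - \Theta \mid \TP_{\od}(X) \otimes_{W,\iota}\C)}{\det_{\infty}(s\cdot\id - \Theta \mid \TP_{\ev}(X) \otimes_{W,\iota}\C)},$$
which has the shape proposed by Deninger~\cite{deninger}. Here $q^{\Theta}$ is the map $\Fr$ induced by the $q$th power Frobenius, and $\Theta$ multiplies the periodicity class $v \in \TP_{-2}(k)$ by $\omega = 2\pi i/\log q$.

By a \emph{stack} we always mean an algebraic stack of finite type over $k$ with affine diagonal. The zeta function of a stack $\cX$ is defined by
$$\zeta(\cX,s) = \exp\Big(\sum_{m \geqslant 1} N_m(\cX)\,\frac{q^{-ms}}{m}\Big), \qquad N_m(\cX) = \sum_{x \in \cX(\mathbb{F}_{q^m})/\simeq} \frac{1}{\lvert\Aut(x)\rvert}.$$
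If $\cX$ is smooth, then we set
$$\TP(\cX,K) = \lim_{U \to \cX} \TP(U)[1/p],$$
where $U$ ranges over the smooth affine $k$-schemes. For a scheme, this is $\TP(X)[1/p]$ by Zariski descent.\footnote{\,Extension by a limit is the method of~\cite{abm}. The category of perfect complexes is not suitable here. For odd $p$, it does not distinguish $B(\Z/2)$ from two points, whereas $B(\Z/2)$ has the zeta function of one point.} Regularized determinants involve only generalized eigenspaces, so we let
$$T_*(\cX) \subset \TP_*(\cX,K) \otimes_{K,\iota} \C$$
be the sum of the generalized eigenspaces of $\Fr$. For a smooth and proper scheme, this is the whole space. A \emph{logarithm of Frobenius} is a locally finite, degree preserving, $\C$-linear endomorphism $\Theta$ of $T_*(\cX)$ such that
$$q^{\Theta} = \Fr, \qquad \Theta(vx) = \omega \cdot vx + v\,\Theta(x).$$
The derivations considered in~\cite{hesselholt} are of this kind.

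We say that $\cX$ is \emph{semiproper} if it admits a proper morphism to a stack that has an adequate moduli space~\cite{alper} which is proper over $k$. Examples include all proper stacks, with wild and non-reduced stabilizers allowed, all stacks with a proper good moduli space, and the quotients $[X/G]$ of proper schemes by reductive groups. The stacks of semistable vector bundles of any rank and degree on a smooth projective curve are further examples. We do not assume that $\cX$ is a global quotient or that it lifts to characteristic zero.

\begin{bigthm}\label{main}
Let $\cX$ be a smooth and semiproper stack of pure dimension $d$. A logarithm of Frobenius $\Theta$ exists, and for every choice of $\,\Theta$,
$$\zeta(\cX,s) = \frac{\det_{\infty}((s-d)\cdot\id + \Theta \mid T_{\od}(\cX))}{\det_{\infty}((s-d)\cdot\id + \Theta \mid T_{\ev}(\cX))}.$$
The two determinants are entire functions without common zeros, they are independent of $\iota$ and $\Theta$, and the two anomalous dimensions vanish.
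\end{bigthm}

For a smooth and proper scheme, Poincar\'e duality shows that $(s-d)\cdot\id + \Theta$ and $s\cdot\id - \Theta$ have the same spectrum, so Theorem~\ref{main} contains Hesselholt's theorem. In general, there is no such symmetry, and the individual spaces $T_j(\cX)$ are infinite dimensional. For instance, the spectrum of $\Theta$ for $B\Gm$ is $\Z_{\geqslant 0} + \Z\omega$, and $\zeta(B\Gm,s) = \prod_{j \geqslant 1}(1 - q^{-s-j})^{-1}$.

The spectrum $\TP(\cX,K)$ is built from the rational crystalline cohomology of $\cX$, which is its convergent cohomology. The main step toward Theorem~\ref{main} is the following result.

\begin{bigthm}\label{comparison}
Let $\cX$ be a semiproper stack.
\begin{enumerate}
\item The canonical map $H^i_{\rig}(\cX) \to H^i_{\conv}(\cX)$ is an isomorphism for all $i$.
\item If $\cX$ is smooth, then $H^i_{\conv}(\cX)$ is finite dimensional and pure of weight $i$. The characteristic polynomial of $\,\Fr$ on this space has rational coefficients and agrees with the one on $H^i(\cX_{\bar k},\Q_{\ell})$ for every $\ell \neq p$.
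\end{enumerate}
\end{bigthm}

One might hope to dispense with properness altogether. This is not possible, whatever regularization is used.

\begin{bigthm}\label{failure}
\begin{enumerate}
\item If $\cX$ is a smooth stack and $\Gamma(\cX,\cO)$ is infinite dimensional, then the fixed space of $\,\Fr$ in $T_1(\cX)$ is infinite dimensional, and the numerator in Theorem~\ref{main} is undefined.
\item Let $X$ be the complement of a rational point in a connected smooth projective curve of $p$-rank zero. There is an equivalence of $p$-cyclotomic $\THH(k)$-modules
$$\THH(X) \simeq \THH(\mathbb{A}^1_k)$$
that commutes with $\Fr$. Among these curves $X$, there is one with $pq$ rational points and one with none.
\end{enumerate}
\end{bigthm}

In the usual setting of geometric invariant theory, this leads to a complete answer. If a reductive group $G$ acts on a smooth connected scheme $X$ that is proper over an affine variety, then the determinant formula holds for $[X/G]$ if and only if $\Gamma(X,\cO)^G$ is finite dimensional; see Corollary~\ref{criterion}.

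We comment on earlier work. Tabuada~\cite{tabuada} used $\TP$ to study zeta functions of smooth and proper dg categories, for which the groups $\TP_j[1/p]$ are finite dimensional. The $\ell$-adic trace formula for stacks and the meromorphic continuation of $\zeta(\cX,s)$ are due to Behrend~\cite{behrend} and Sun~\cite{sun}. Kubrak and Prikhodko~\cite{kp} developed $p$-adic Hodge theory for stacks with degreewise finitely generated Hodge cohomology, which they call Hodge-proper. The closest result to Theorem~\ref{comparison}\,(1) is that of Kato and Takeuchi~\cite{kt}. They prove it for smooth and proper Deligne--Mumford stacks that embed in the smooth locus of a proper Deligne--Mumford stack over $W$. Over the complex numbers, purity for smooth stacks with a proper good moduli space was proved by Kinjo~\cite{kinjo}.

The difficulty in Theorem~\ref{comparison} is that crystalline cohomology is not $\mathbb{A}^1$-invariant and is infinite dimensional on the terms of an atlas. Thus we can neither stratify $\cX$ nor approximate it by open parts of vector bundles, as is done in~\cite{dm,hennecart,kinjo}. Instead, we construct a diagram
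$$\cS \subset \cP \longrightarrow \cQ \longrightarrow \cX$$
in which both arrows are projective surjections, $\cP \to \cQ$ is smooth, and $\cS$ is an open substack that is proper over $k$ and whose complement has large codimension in every fiber. Theorem~\ref{comparison}\,(1) then follows by proper descent. The idea of making an unstable locus small by adding many flags was used for principal bundles on a curve by Heinloth and Schmitt~\cite{hs}. Having reached rigid cohomology, we are free to stratify, and we obtain a trace formula together with a polynomial bound on the Betti numbers. This bound allows us to evaluate the regularized determinants by Poisson summation.

We end by noting what is not proved here. We do not know whether the formula holds for every smooth Hodge-proper stack, and we do not treat stabilizers that are not affine. Smoothness is used in the trace formula, and the cohomology of a singular semiproper stack does not determine its zeta function. For example, the quotient by $\Gm$ of a union of two or three rational lines through the origin of $\mathbb{A}^2$ has the rigid cohomology of $B\Gm$ in either case.

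\section{Cohomology of stacks}\label{cohomologysection}

In this section, we collect the properties of rigid, convergent, and $\ell$-adic cohomology that we use. Schemes are separated and of finite type over $k$, and limits of complexes are formed in the derived $\infty$-category.

\begin{definition}\label{theory}
Let $\Lambda$ be a field. A \emph{cohomology theory} is a contravariant functor $E$ from schemes to $D^{\geqslant 0}(\Lambda)$ with the following properties.
\begin{enumerate}
\item[(C1)] It satisfies descent for \'etale coverings and for proper hypercoverings.
\item[(C2)] If $U$ is smooth and $Z \subset U$ is closed of codimension at least $c$, then the fiber of $E(U) \to E(U \smallsetminus Z)$ lies in $D^{\geqslant c}(\Lambda)$.
\end{enumerate}
\end{definition}

We write $E^i$ for the $i$th cohomology of $E$. The $q$th power Frobenius is natural in $U$, so it defines an endomorphism $\Fr$ of $E$. The functor $U \mapsto R\Gamma(U_{\bar k},\Q_{\ell})$ is a cohomology theory, and so is the fiber of any map of cohomology theories.

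Berthelot attaches a complex of $K$-vector spaces to every pair $(U,\bar U)$ with $U$ open in $\bar U$; see~\cite{berthelot}, and~\cite[Section~4]{besser} for functorial complexes. If $\bar U$ is proper, this is $R\Gamma_{\rig}(U)$, and if $\bar U = U$, it is $R\Gamma_{\conv}(U)$. There results a natural map
$$R\Gamma_{\rig}(U) \longrightarrow R\Gamma_{\conv}(U),$$
which is an equivalence for $U$ proper. Both functors satisfy~(C1), by Chiarellotto--Tsuzuki~\cite{ct} in the \'etale case and by Tsuzuki~\cite{tsuzuki} in the proper case. These descent theorems are proved for pairs, without assuming $\bar U$ proper.

For smooth $U$, there is a natural equivalence
$$R\Gamma_{\conv}(U) \simeq R\Gamma_{\crys}(U/W)[1/p];$$
see~\cite{ogus} or~\cite[Theorem~3.1.1]{shiho}. This gives~(C2) for convergent cohomology. Indeed, crystalline cohomology with supports in $Z$ is derived $p$-complete, and its reduction modulo $p$ is $R\Gamma_Z(U,\Omega_U^{\bullet})$, which lies in $D^{\geqslant c}$ because the $\Omega_U^j$ are locally free. For rigid cohomology, (C2) is part of the purity theorem of~\cite{berthelot}.

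We extend a cohomology theory to stacks by $E(\cX) = \lim_{U \to \cX}E(U)$, where $U$ ranges over schemes. Smooth surjections have sections \'etale locally, so $E(\cX)$ is computed by the \v{C}ech nerve of any affine atlas. If $\cX$ is smooth, the same nerve computes the limit over smooth affine $U$, so the two limits agree. In particular, we then have $H^i_{\conv}(\cX) = H^i_{\crys}(\cX/W)[1/p]$.

\begin{lemma}\label{descent}
Let $E$ be a cohomology theory.
\begin{enumerate}
\item Let $\cX' \to \cX$ be a proper surjection that is representable by schemes, and let $\cX'_{\bullet}$ be its \v{C}ech nerve. The kernel of $E^i(\cX) \to E^i(\cX')$ has a finite filtration whose quotients are subquotients of groups $E^j(\cX'_a)$ with $j < i$.
\item Let $\cP \to \cQ$ be a smooth projective morphism of stacks, and let $\cS \subset \cP$ be an open substack whose complement has codimension at least $c$ in every fiber. Then $E^i(\cP) \to E^i(\cS)$ is injective for $i < c$.
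\end{enumerate}
\end{lemma}

\begin{proof}
Colimits of presheaves are stable under base change. Hence, for every morphism $\cX' \to \cX$ representable by schemes, we have
$$E(\cX') \simeq \lim_{U \to \cX} E(\cX' \times_{\cX} U).$$
In~(1), this formula and~(C1) give $E(\cX) \simeq \lim E(\cX'_{\bullet})$, and the claim follows from the associated first quadrant spectral sequence.

In~(2), we show that the fiber of $E(\cP) \to E(\cS)$ lies in $D^{\geqslant c}$, a condition that is stable under limits. By the displayed formula, we may assume that $\cQ$ is a scheme. By~(C1) and de~Jong's theorem~\cite{dejong}, we may further assume that it is smooth. In this case, (C2) applies.
\end{proof}

\section{Approximation by proper stacks}\label{approximationsection}

The purpose of this section is to prove the following geometric statement.

\begin{theorem}\label{approximation}
Let $\cX$ be a semiproper stack and let $c$ be a positive integer. There exist a projective surjection $\cQ \to \cX$, a smooth projective surjection $\cP \to \cQ$, and an open substack $\cS \subset \cP$ such that $\cS$ is proper over $k$ and $\cP \smallsetminus \cS$ has codimension at least $c$ in every fiber of $\,\cP \to \cQ$.
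\end{theorem}

Let $\pi \colon \cY \to M$ be an adequate moduli space. Its formation commutes with flat base change, and we use the following further results of Alper~\cite{alper}.
\begin{enumerate}
\item[(A1)] If $\cZ \to \cY$ is affine, then $\Spec_M(\pi_*\cO_{\cZ})$ is an adequate moduli space for $\cZ$ and is of finite type. It is finite over $M$ if $\cZ$ is a closed substack (Lemma~5.2.11 and Theorem~6.3.3).
\item[(A2)] Disjoint closed substacks have disjoint images in $M$ (Theorem~5.3.1).
\item[(A3)] The stabilizer of a closed point of $\cY_{\bar k}$ has reductive reduced identity component (Section~9).
\item[(A4)] If all stabilizers are finite, then $\pi$ is proper (Theorem~8.3.2).
\end{enumerate}

From now on, $M$ is proper over $k$. Let $\cE$ be a coherent sheaf on $\cY$ and let $\mathbb{P}(\cE) = \Proj(\Sym\cE)$. A $\bar k$-point of $\mathbb{P}(\cE)$ is represented by a point $y \in \cY(\bar k)$ and a nonzero linear form $\phi$ on the fiber $\cE_y$. It is \emph{semistable} if some local section of $\pi_*\Sym^j\cE$ with $j > 0$ does not vanish at it. By~(A1), the open substack $\mathbb{P}(\cE)^{\mathrm{ss}}$ of semistable points has the adequate moduli space $\Proj_M(\bigoplus_j\pi_*\Sym^j\cE)$, which is proper over $k$. A one-parameter subgroup of the stabilizer of a semistable point acts trivially on the fiber of $\cO(1)$, since it fixes a nonzero vector in a power of this fiber.

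Let $O = \bar k[[t]]$ and $L = \bar k(\!(t)\!)$. A \emph{degeneration} of $y$ is a point $x \in \cY(O)$ together with an isomorphism $x_L \simeq y_L$. It determines two lattices in $\cE_y \otimes L$, namely $\Lambda_0(\cE) = \cE_y \otimes O$ and the image $\Lambda_x(\cE)$ of $x^*\cE$. We define
$$\mu_x(\phi) = -\min\{\val(\phi(e)) \mid e \in \Lambda_x(\cE)\}.$$
This integer is additive with respect to tensor products of linear forms.

\begin{lemma}\label{numerical}
If $\mu_x(\phi) \geqslant 0$ for all degenerations $x$ of $y$, then $(y,\phi)$ is semistable.
\end{lemma}

\begin{proof}
We work over $\bar k$ and view $(y,\phi)$ as a point of the cone $\Spec_{\cY}(\Sym\cE)$. Suppose that it is not semistable. Then it has the same image as $(y,0)$ in the adequate moduli space of the cone, so by~(A2) its closure meets the zero section. The preimage of $(y,\phi)$ in an atlas of the cone is locally closed, and we choose a curve in it whose closure meets the preimage of the zero section. Normalizing and completing, we obtain an $O$-point of the cone with closed point in the zero section and generic point in the residual gerbe of $(y,\phi)$. After a finite extension of $L$, the generic point is isomorphic to $(y,\phi)_L$. This is a degeneration $x$ with $\phi(\Lambda_x(\cE)) \subset tO$, that is, with $\mu_x(\phi) < 0$.
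\end{proof}

Now assume that $\cY$ is reduced and irreducible. We choose a smooth surjection $f \colon U \to \cY$ from an affine scheme. It is an affine morphism, and $\cB = f_*\cO_U$ is a flat $\cO_{\cY}$-algebra of finite type. We choose a coherent subsheaf $\cF \subset \cB$ that contains $1$ and generates $\cB$ as an algebra. It is locally free of some rank $n \geqslant 1$ on a dense open substack $\cY^{\circ}$. Consider the projective $\cY$-stack of flags of quotients
$$\cF \twoheadrightarrow V_n \twoheadrightarrow V_{n-1} \twoheadrightarrow \cdots \twoheadrightarrow V_1$$
with $V_j$ locally free of rank $j$. We let $\cQ$ be the reduced closure of the part over $\cY^{\circ}$, and we write $V = V_n$. The morphism $\cQ \to \cY$ is projective and surjective. The next lemma is a simple form of Chow's lemma for Artin stacks, in the spirit of work of Kresch~\cite{kresch} and of Rydh.

\begin{lemma}\label{faithful}
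The map $\cF_{\cQ} \to \cB_{\cQ}$ factors through $V$, and the stabilizers of $\,\cQ$ act faithfully on the fibers of $\,V$.
\end{lemma}

\begin{proof}
The kernel of $\cF_{\cQ} \to V$ vanishes on a dense open substack of the reduced stack $\cQ$, so its image in the flat module $\cB_{\cQ}$ is zero. Let $z$ be a geometric point of $\cQ$ over $y$. The group scheme $\Aut(z) \subset \Aut(y)$ acts freely on the nonempty scheme $f^{-1}(y) = \Spec(\cB_y)$, because $U$ is a scheme. Since the image of $V_z$ generates $\cB_y$, the action on $V_z$ is faithful.
\end{proof}

Let $z \in \cQ(\bar k)$ lie over $y$, and let $x$ be a degeneration of $y$. We write $\bar\Lambda_x$ for the image of $\Lambda_x(\cF)$ in $V_z \otimes L$, and we let $\delta = \delta(z,x)$ be the least integer $\delta \geqslant 0$ such that $t^{\delta}\bar\Lambda_x \subset V_z \otimes O$. This one integer controls all coherent sheaves.

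\begin{lemma}\label{estimate}
For every coherent sheaf $\,\cE$ on $\cY$, there is an integer $A_{\cE} \geqslant 0$ such that
$$\mu_x(\phi) \geqslant -A_{\cE}\,\delta(z,x)$$
for all $z$ and $x$ as above and all nonzero linear forms $\phi$ on $\cE_y$.
\end{lemma}

\begin{proof}
Let $R$ be the affine scheme $U \times_{\cY} U$, with projections $r_0,r_1 \colon R \to U$. Since $O$ is strictly henselian, we can lift $y_O$ and $x$ to points $u_0,u_1 \in U(O)$. The isomorphism $x_L \simeq y_L$ defines a point $g \in R(L)$ with $r_i(g) = u_i$.

By means of $r_1$, we identify $\cO(R)$ with $\Gamma(U,f^*\cB)$. This algebra is generated over $\cO(U)$ by $\Gamma(U,f^*\cF)$. For $h \in \Gamma(U,f^*\cF)$, we have $h(g) = \epsilon(u_1^*h)$, where $u_1^*h$ is viewed in $\Lambda_x(\cF)$ and $\epsilon \colon \cB_y \otimes L \to L$ is evaluation at $u_0$. By Lemma~\ref{faithful}, the form induced by $\epsilon$ on $\cF_y \otimes L$ factors through $V_z \otimes L$. It maps $V_z \otimes O$ to $O$, since $u_0$ is an $O$-point over $y_O$. Hence $\val(h(g)) \geqslant -\delta$. The elements of $r_1^*\cO(U)$ take integral values at $g$. It follows that for every $h \in \cO(R)$ there is a constant $A_h$, depending only on $h$, such that $\val(h(g)) \geqslant -A_h\delta$.

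Choose generators $e_1,\dots,e_b$ of $\Gamma(U,f^*\cE)$. Under the canonical isomorphism $r_0^*f^*\cE \simeq r_1^*f^*\cE$, we can write $r_0^*e_i = \sum_j h_{ij}\,r_1^*e_j$ with $h_{ij} \in \cO(R)$. Let $A_{\cE}$ be the largest of the constants $A_{h_{ij}}$. Evaluating at $g$, we find $t^{A_{\cE}\delta}\Lambda_0(\cE) \subset \Lambda_x(\cE)$. As $\phi(\Lambda_0(\cE)) = O$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{approximation}]
The conclusion is stable under base change along a proper morphism. We may therefore assume that $\cX = \cY$ has a proper adequate moduli space. Using~(A1) and treating the irreducible components separately, we may also assume that $\cY$ is reduced and irreducible. Let $\cF$, $\cQ$, and $V$ be as above, and put
$$m = c+n, \qquad N = m + mA_{\cF} + 1.$$
We define $\cP$ to be the $N$-fold fiber product of $\mathbb{P}(V)$ over $\cQ$.

We first choose a polarization. By Lemma~\ref{faithful}, we have $\cP = [Z/B]$, where $B \subset \mathrm{GL}_n$ is a Borel subgroup and $Z$ is the algebraic space of frames of $V$ adapted to the flag. Let $T \subset B$ be the diagonal torus. By generic flatness and rigidity of subgroups of a torus, only finitely many subtori of $T$ occur as reduced identity components of $T$-stabilizers in $Z(\bar k)$. We choose a nontrivial cocharacter of each nontrivial one and call the resulting finite set $\Sigma$. Every torus in $B$ is conjugate to a subtorus of $T$. So if the stabilizer of a point of $\cP$ contains $\Gm$, then some lift of this point to $Z$ is fixed by a member of $\Sigma$.

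The line bundles $\det(V_j)$ correspond to a basis of the character group of $T$. We can therefore choose positive integers $e_1,\dots,e_n$ such that the character $\chi$ corresponding to $L_{\chi} = \bigotimes_j \det(V_j)^{\otimes e_j}$ satisfies $\langle\chi,\lambda\rangle \neq 0$ for all $\lambda \in \Sigma$. Let $\cH = \bigotimes_j(\bigwedge^j\cF)^{\otimes e_j}$, and choose an integer $a$ such that
$$a > A_{\cH}, \qquad a > \lvert\langle\chi,\lambda\rangle\rvert \quad\text{for all $\lambda \in \Sigma$.}$$
The Pl\"ucker, Veronese, and Segre embeddings give a closed immersion
$$\cP \longrightarrow \mathbb{P}(\cE), \qquad \cE = \cH \otimes \cF^{\otimes aN},$$
under which $\cO(1)$ restricts to $L_{\chi} \otimes \cO(a,\dots,a)$. We define $\cS = \cP \cap \mathbb{P}(\cE)^{\mathrm{ss}}$.

We next show that $\cS$ is proper. By~(A1), it has a proper adequate moduli space. At a point fixed by $\lambda \in \Sigma$, the weight of $\lambda$ on $\cO(1)$ is congruent to $\langle\chi,\lambda\rangle$ modulo $a$, so it is nonzero. Thus no stabilizer of $\cS$ contains $\Gm$. By~(A3), the closed points have finite stabilizers, and by semicontinuity of the stabilizer dimension, all points do. Now~(A4) shows that $\cS$ is proper over $k$.

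It remains to bound the complement. Let $(z,\phi_1,\dots,\phi_N)$ be a $\bar k$-point of $\cP$, where the $\phi_j$ are nonzero linear forms on $V_z$. Suppose that no nonzero vector of $V_z$ is annihilated by more than $m$ of them. We claim that the point lies in $\cS$. Its image in $\mathbb{P}(\cE)$ is represented by
$$\phi = \psi \otimes \phi_1^{\otimes a} \otimes \dots \otimes \phi_N^{\otimes a}$$
with $\psi$ a nonzero form on $\cH_y$. Let $x$ be a degeneration of $y$ and let $\delta = \delta(z,x)$. If $\delta = 0$, then $\mu_x(\phi) \geqslant 0$ by Lemma~\ref{estimate}. If $\delta > 0$, then there exists $w \in \bar\Lambda_x$ such that $t^{\delta}w$ has nonzero reduction $\bar w \in V_z$. Whenever $\phi_j(\bar w) \neq 0$, we have $\mu_x(\phi_j) \geqslant \delta$, and this applies to at least $N-m$ indices. Using Lemma~\ref{estimate} for the remaining factors, we get
$$\mu_x(\phi) \geqslant -A_{\cH}\delta + a\big((N-m) - mA_{\cF}\big)\delta = (a - A_{\cH})\delta > 0.$$
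The claim follows from Lemma~\ref{numerical}. Finally, the locus in $(\mathbb{P}^{n-1})^N$ where some $m+1$ of the points lie on a common hyperplane has codimension at least $(m+1)-(n-1) \geqslant c$.
\end{proof}

\section{The comparison theorem}\label{comparisonsection}

In this section, we show that the cohomology of a semiproper stack is built from that of smooth projective schemes, and we deduce the first part of Theorem~\ref{comparison}.

\begin{proposition}\label{principle}
Let $E$ be a cohomology theory with coefficient field $\Lambda$, let $\mathcal{C}$ be a Serre subcategory of the category of $\Lambda[\Fr]$-modules, and let $i$ be an integer. Suppose that $E^j(Y) \in \mathcal{C}$ for all smooth projective schemes $Y$ and all $j \leqslant i$. Then $E^j(\cX) \in \mathcal{C}$ for all semiproper stacks $\cX$ and all $j \leqslant i$.
\end{proposition}

\begin{proof}
We use induction on $j$, for all $\cX$ simultaneously. There is nothing to prove for $j < 0$. Choose $\cS \subset \cP \to \cQ \to \cX$ as in Theorem~\ref{approximation} with $c > j$. The stack $\cS$ is proper with affine diagonal, so its diagonal is finite. By~\cite[Theorem~2.7]{ehkv}, it receives a finite surjection from a scheme, and hence, by~\cite{dejong}, a proper surjection from a smooth projective scheme $Y$. Consider the maps
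$$E^j(\cX) \longrightarrow E^j(\cP) \longrightarrow E^j(\cS) \longrightarrow E^j(Y).$$
The middle map is injective by Lemma~\ref{descent}\,(2). All terms of the \v{C}ech nerves of $\cP \to \cX$ and $Y \to \cS$ are semiproper. So Lemma~\ref{descent}\,(1) and the inductive hypothesis show that the kernels of the outer maps belong to $\mathcal{C}$. Since $E^j(Y)$ belongs to $\mathcal{C}$, so does $E^j(\cX)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{comparison}\,(1)]
The fiber of $R\Gamma_{\rig} \to R\Gamma_{\conv}$ is a cohomology theory that vanishes on proper schemes. We apply Proposition~\ref{principle} to it with $\mathcal{C} = 0$.
\end{proof}

\begin{remark}
The Frobenius plays no role in this argument, so Theorem~\ref{comparison}\,(1) holds over every perfect field of characteristic $p$. In particular, the embedding hypothesis in~\cite[Theorem~0.1]{kt} can be omitted.
\end{remark}

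\section{The trace formula}\label{tracesection}

In this section, $H^*$ denotes rigid or $\ell$-adic cohomology, and we fix an embedding of its coefficient field in $\C$. We prove a trace formula by the stratification method of~\cite{behrend,sun}, keeping track of the Betti numbers.

On smooth schemes, both theories are realizations of rational motives~\cite{cd}, and homotopy invariance and purity for rational motives extend to stacks; see~\cite[Section~2]{rs} and~\cite[Appendix~A]{khan}. Thus the projection of a vector bundle over a smooth stack induces an isomorphism on $H^*$. Moreover, for a smooth closed substack $\cZ$ of codimension $c$ in a smooth stack $\cX$, there is an exact Gysin sequence
$$\cdots \to H^{i-2c}(\cZ)(-c) \to H^i(\cX) \to H^i(\cX \smallsetminus \cZ) \to H^{i+1-2c}(\cZ)(-c) \to \cdots,$$
where the twist multiplies $\Fr$ by $q^c$.

\begin{proposition}\label{trace}
Let $\cX$ be a smooth stack of pure dimension $d$.
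\begin{enumerate}
\item The dimension of $H^i(\cX)$ is finite and bounded by a polynomial in $i$.
\item The eigenvalues of $\,\Fr$ on $H^i(\cX)$ have absolute value at least $q^{i/2}$.
\item For all $m \geqslant 1$, we have $N_m(\cX) = q^{dm}\sum_i(-1)^i\tr(\Fr^{-m} \mid H^i(\cX))$.
\end{enumerate}
\end{proposition}

\begin{proof}
Statements~(1) and~(2) imply that the sum in~(3), which we denote by $S_m(\cX)$, converges absolutely as a sum over eigenvalues. For smooth affine schemes, the proposition is known: see~\cite{deligne} in the $\ell$-adic case and~\cite{berthelot,chiarellotto,els} in the rigid case. If it holds for $\cZ$ and $\cX \smallsetminus \cZ$, then the Gysin sequence shows that it holds for $\cX$. As $k$ is perfect, we may therefore pass to smooth strata. This proves the proposition for algebraic spaces. By~\cite[Proposition~3.5.9]{kresch}, it also reduces the general case to $\cX = [Z/\mathrm{GL}_n]$ with $Z$ a smooth algebraic space.

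Let $\cX_j$ be the stack of $j$-tuples of linearly independent vectors in the tautological vector bundle on $\cX$, so that $\cX_0 = \cX$ and $\cX_n = Z$. The stack $\cX_{j+1}$ is the complement of a subbundle of corank $c = n-j$ in a vector bundle of rank $n$ on $\cX_j$. Hence there is a long exact sequence
$$\cdots \to H^{i-2c}(\cX_j)(-c) \to H^i(\cX_j) \to H^i(\cX_{j+1}) \to \cdots.$$
Assume the proposition for $\cX_{j+1}$. Since $c \geqslant 1$, induction on $i$ gives~(2) for $\cX_j$ and the bound $\dim H^i(\cX_j) \leqslant \sum_{e \leqslant i}\dim H^e(\cX_{j+1})$, which proves~(1). Finally,
$$S_m(\cX_{j+1}) = (1-q^{-cm})S_m(\cX_j), \qquad N_m(\cX_{j+1}) = q^{nm}(1-q^{-cm})N_m(\cX_j),$$
and $\dim\cX_{j+1} = \dim\cX_j + n$. This proves~(3) for $\cX_j$, and we conclude by descending induction on $j$.
\end{proof}

It follows that $\zeta(\cX,s) = Z(\cX,q^{-s})$ for $\operatorname{Re}(s) > d$, where
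\begin{equation}\label{product}
Z(\cX,t) = \prod_{i \geqslant 0}\det(\id - tq^d\Fr^{-1} \mid H^i(\cX))^{(-1)^{i+1}}.
\end{equation}
The products over even $i$ and over odd $i$ of the determinants converge to entire functions of $t$.

\begin{proof}[Proof of Theorem~\ref{comparison}\,(2)]
We may assume that $\cX$ has pure dimension $d$, and by part~(1), we may replace convergent cohomology by rigid cohomology. Let $\mathcal{C}$ consist of the finite dimensional modules on which all eigenvalues of $\Fr$ have absolute value at most $q^{i/2}$. By the theorems of Deligne~\cite{deligne} and Katz--Messing~\cite{km}, it contains $H^j(Y)$ for $Y$ smooth and projective and $j \leqslant i$. So it contains $H^i(\cX)$ by Proposition~\ref{principle}. Together with Proposition~\ref{trace}\,(2), this shows that all eigenvalues on $H^i(\cX)$ have absolute value $q^{i/2}$.

The $i$th determinant in~\eqref{product} is therefore determined by the zeros and poles of $Z(\cX,t)$ on the circle $\lvert t\rvert = q^{i/2-d}$. Consequently, its image in $\C[t]$ depends neither on the theory nor on the embedding. In particular, it is fixed by every automorphism of $\C$, so it lies in $\Q[t]$.
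\end{proof}

\section{The weight decomposition}\label{weightsection}

In this section, we express $\TP(\cX,K)$ in terms of crystalline cohomology. We use the following results of Bhatt--Morrow--Scholze~\cite[Theorems~1.10 and~1.12, Section~9.4]{bms}. For $U$ smooth and affine, $\TP(U)$ has a natural complete and exhaustive descending filtration with
$$\gr^w\TP(U) \simeq R\Gamma_{\crys}(U/W)[2w].$$
For $\gamma \in \Z_p^*$, there is a natural multiplicative Adams operation $\psi^{\gamma}$, which preserves the filtration and acts on $\gr^w$ by $\gamma^w$. The argument below is the standard one for splitting such a filtration rationally.

\begin{proposition}\label{weights}
For every smooth stack $\cX$, there is a $K$-linear isomorphism
$$\TP_j(\cX,K) \simeq \prod_{w \in \Z}H^{2w-j}_{\conv}(\cX)$$
that commutes with $\Fr$.
\end{proposition}

\begin{proof}
If $U$ has dimension $e$, then $\gr^w\TP(U)$ has homotopy groups only in degrees between $2w-e$ and $2w$. So $\Fil^w\TP(U)$ is $(2w-e)$-connective, and the filtration remains complete after inverting $p$. Moreover, $\TP(U)/\Fil^w$ has no homotopy above degree $2w-2$. Let
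$$Q_w = \lim_{U \to \cX}(\TP(U)/\Fil^w)[1/p].$$
Then $\TP(\cX,K) \simeq \lim_w Q_w$, and $\pi_jQ_w = 0$ for $j > 2w-2$. We have exact sequences
$$\cdots \to H^{2w-j}_{\conv}(\cX) \to \pi_jQ_{w+1} \to \pi_jQ_w \xrightarrow{\ \partial\ } H^{2w-j+1}_{\conv}(\cX) \to \cdots.$$
Take $\gamma = 1+p$. The operator $\psi^{\gamma}$ is $K$-linear, as it acts trivially on $\TP_0(k)$, and it commutes with $\Fr$ by naturality. By induction on $w$, the group $\pi_jQ_w$ is annihilated by a finite product of operators $\psi^{\gamma} - \gamma^u$ with $u < w$. On the target of $\partial$, each of these operators is invertible. Hence $\partial = 0$, and the resulting short exact sequences are split by the eigenspaces of $\psi^{\gamma}$. Thus $\pi_jQ_w = \bigoplus_{u<w}H_{\conv}^{2u-j}(\cX)$, the transition maps are the projections, and the proposition follows by passing to the limit.
\end{proof}

\begin{corollary}\label{finitepart}
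If $\cX$ is smooth and semiproper, then
$$T_j(\cX) \simeq \bigoplus_{w \in \Z}H^{2w-j}_{\rig}(\cX) \otimes_{K,\iota}\C,$$
compatibly with $\Fr$.
\end{corollary}

\begin{proof}
By Proposition~\ref{weights} and Theorem~\ref{comparison}, the space $\TP_j(\cX,K) \otimes_{K,\iota}\C$ contains this direct sum and embeds in the corresponding product. The factors are finite dimensional, and by purity, no two of them share an eigenvalue. So every generalized eigenvector lies in a single factor.
\end{proof}

\section{Failure without properness}\label{failuresection}

In this section, we prove Theorem~\ref{failure}. The first part rests on Artin--Schreier--Witt theory and the second on the Cartier operator.

\begin{proof}[Proof of Theorem~\ref{failure}\,(1)]
We may assume that $\cX$ is connected. Then $A = \Gamma(\cX,\cO)$ is a subring of the function field $F$ of a component of an atlas. Being infinite dimensional, it contains a transcendental element $x$. The monomials $x^m$ with $q \nmid m$ are linearly independent in $k(x)/(\Fr-1)$, by degree considerations. The kernel of $k(x)/(\Fr-1) \to F/(\Fr-1)$ is finite. Indeed, it is the group of homomorphisms from the absolute Galois group of $k(x)$ to $k$ that vanish on the image of the absolute Galois group of $F$, and this image is open. Hence $A/(\Fr-1)$ is infinite dimensional.

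Let $D$ be the complex $\Fr - 1 \colon W(A) \to W(A)$ in degrees $0$ and $1$. Its terms are $p$-torsion free, and $\Fr$ annihilates $VW(A)/pW(A)$. So $D/p$ is quasi-isomorphic to $\Fr - 1 \colon A \to A$. The group $H^0(D/p) = k$ lifts to $H^0(D)$, and therefore $H^1(D)$ is $p$-torsion free. Since $H^1(D)/p = A/(\Fr-1)$, the $W$-module $H^1(D)$ has infinite rank.

On the de~Rham--Witt forms $W\Omega^j$ with $j \geqslant 1$, the operator $\Fr$ is divisible by $p$, so $\Fr-1$ is invertible. Thus $\Fr-1$ has the same fiber on $R\Gamma_{\crys}(\cX/W)$ as on $R\Gamma(\cX,W\cO)$. By the second description, the first cohomology group of this fiber contains $H^1(D)$. By the first, it is an extension of the fixed part of $H^1_{\crys}(\cX/W)$ by a quotient of $H^0_{\crys}(\cX/W)$, which has finite rank. So the fixed space of $\Fr$ in $H^1_{\conv}(\cX)$ is infinite dimensional, and by Proposition~\ref{weights}, so is the one in $T_1(\cX)$.

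A logarithm of Frobenius $\Theta$ preserves this fixed space, and its eigenvalues there lie in $\Z\omega$. Multiplying the generalized eigenspaces by suitable powers of $v$, we see that $0$ is an eigenvalue of $\Theta$ on $T_{\od}(\cX)$ of infinite multiplicity. Hence the regularized determinant is undefined.
\end{proof}

\begin{lemma}\label{basis}
Let $C$ be a connected smooth projective curve of $p$-rank zero, let $\infty \in C(k)$, and let $A = \cO(C \smallsetminus \{\infty\})$. There is a sequence $f_1,f_2,\dots$ in $A$ such that
$$\{1\} \cup \{f_i^{p^a} \mid i \geqslant 1,\ a \geqslant 0\} \qquad\text{and}\qquad \{f_i^{p^a-1}df_i \mid i \geqslant 1,\ a \geqslant 0\}$$
are $k$-bases of $A$ and $\Omega_A^1$, respectively.
\end{lemma}

\begin{proof}
The $p$th power map $\varphi$ makes $A/k$ a left module over the twisted polynomial ring $k[\varphi]$, which is a principal left ideal domain. If $u$ is a uniformizer at $\infty$, then taking polar parts embeds $A/k$ in $k(\!(u)\!)/k[[u]]$. The latter module is free on the $u^{-m}$ with $m>0$ prime to $p$. So $A/k$ is free, and we let the $f_i$ lift a basis. This gives the stated basis of $A$. It also shows that the $df_i$ form a basis of $dA \simeq A/A^p$. This space has countably infinite dimension, so the family $(f_i)$ is countably infinite.

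The Cartier operator $\mathcal{K} \colon \Omega^1_A \to \Omega^1_A$ is $p^{-1}$-linear with kernel $dA$, and it sends $f^{p^{a+1}-1}df$ to $f^{p^a-1}df$. By induction on $b$, the forms $f_i^{p^a-1}df_i$ with $a < b$ are a basis of the kernel of $\mathcal{K}^b$. It remains to see that $\mathcal{K}$ is locally nilpotent. If a form has a pole of order at most $m+1$ at $\infty$, then its image has a pole of order at most $\lfloor m/p\rfloor+1$. So some iterate has at most a simple pole, and by the residue theorem, it has none. Finally, $\mathcal{K}$ is nilpotent on $H^0(C,\Omega^1)$, because the $p$-rank is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{failure}\,(2)]
Let $N = \coprod_{m \geqslant 0}N[m]$ be the cyclic bar construction of the monoid $\{1,t,t^2,\dots\}$, decomposed by degree in $t$. There is an equivalence of cyclotomic spectra $\THH(k) \otimes N_+ \simeq \THH(k[t])$; see~\cite{handbook}. The circle action preserves $N[m]$, the cyclotomic structure map at $p$ takes $N[m]$ to $N[pm]$, and $\Fr$ is induced by $t \mapsto t^q$. All three structures therefore restrict to the subspace $N' = \coprod_{a \geqslant 0}N[p^a]$.

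Write $X = \Spec(A)$ and choose $f_i$ as in Lemma~\ref{basis}. The unit map and the $k$-algebra maps $k[t] \to A$ given by $t \mapsto f_i$ define a map of $p$-cyclotomic $\THH(k)$-modules
$$\THH(k) \oplus \bigoplus_{i \geqslant 1}\THH(k) \otimes N'_+ \longrightarrow \THH(A)$$
that commutes with $\Fr$. We claim that it is an equivalence. Both sides are connective, so we may check this after extending scalars along $\THH(k) \to k$. The target then has homotopy groups $\HH_*(A/k) = A \oplus \Omega^1_A$. For $m \geqslant 1$, the subspace $H_*(N[m],k) \subset \HH_*(k[t]/k)$ has the basis $t^m$, $t^{m-1}dt$. So the claim is exactly Lemma~\ref{basis}. The domain of our equivalence does not depend on $X$, and $\mathbb{A}^1_k$ is one of the curves in question. This proves the first statement.

For the second, let $b \in k$ and consider the smooth affine curve
$$y^p - y = x^{q+1} - x^2 + b.$$
Its smooth completion is a $\Z/p$-covering of $\mathbb{P}^1$ that is totally ramified at infinity and unramified elsewhere. Hence it has a single point at infinity, which is rational, and its $p$-rank is zero by the Deuring--Shafarevich formula. The right-hand side takes the value $b$ at every $x \in k$. So the affine curve has $pq$ rational points if $\tr_{k/\mathbb{F}_p}(b) = 0$ and none otherwise.
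\end{proof}

\section{Regularized determinants}\label{determinantsection}

In this final section, we evaluate regularized determinants whose spectrum lies on infinitely many vertical lines, and we prove Theorem~\ref{main}.

We use the conventions of~\cite{deninger} and~\cite[Section~7]{hesselholt}. Let $\Phi$ be an operator with finite dimensional generalized eigenspaces, and let $\xi(z) = \sum\lambda^{-z}$. Here the sum is over the nonzero eigenvalues with multiplicities, and arguments are taken in $(-\pi,\pi]$. One requires that the series converge absolutely for $\operatorname{Re}(z)$ large and have a meromorphic continuation that is holomorphic at $z = 0$. Then $\det_{\infty}(\Phi) = e^{-\xi'(0)}$, unless $0$ is an eigenvalue, in which case $\det_{\infty}(\Phi) = 0$. The anomalous dimension is the sum of $\xi(0)$ and the multiplicity of $0$.

\begin{proposition}\label{regularized}
Let $(x_j)$ be a family of complex numbers such that the number of $j$ with $\operatorname{Re}(x_j) \leqslant R$ is finite and bounded by a polynomial in $R$ for $R \geqslant 1$. Suppose that the eigenvalues of $\,\Phi$, with multiplicities, are the numbers $x_j + \nu\omega$ with $\nu \in \Z$. Then $\Phi$ has anomalous dimension zero, and
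$$\textstyle\det_{\infty}(\Phi) = \prod_j(1 - q^{-x_j}).$$
\end{proposition}

\begin{proof}
For a finite family, this is Deninger's formula~\cite[Corollary~2.8]{deninger}. We may therefore remove finitely many terms and assume that $\operatorname{Re}(x_j) \geqslant 1$ for all $j$. For $\sigma > 1$ and $\operatorname{Re}(x) \geqslant 1$, comparison with an integral gives
$$\sum_{\nu \in \Z}\lvert x+\nu\omega\rvert^{-\sigma} \leqslant C_{\sigma}\operatorname{Re}(x)^{1-\sigma}.$$
By the growth condition, $\xi(z)$ converges absolutely for $\operatorname{Re}(z)$ large. Poisson summation for the function $u^{z-1}e^{-xu}$ on $u > 0$ gives Lipschitz's formula
$$\sum_{\nu \in \Z}(x+\nu\omega)^{-z} = \frac{(\log q)^z}{\Gamma(z)}\sum_{m \geqslant 1}m^{z-1}q^{-mx}.$$
Summing over $j$, we obtain
$$\xi(z) = \frac{(\log q)^z}{\Gamma(z)}\sum_{m \geqslant 1}m^{z-1}\sum_jq^{-mx_j}.$$
Since $\sum_j\lvert q^{-mx_j}\rvert \leqslant q^{1-m}\sum_j\lvert q^{-x_j}\rvert < \infty$, the right-hand side is an entire function of $z$. As $1/\Gamma(z) = z + O(z^2)$, we find $\xi(0) = 0$ and
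$$\xi'(0) = \sum_j\sum_{m \geqslant 1}\frac{q^{-mx_j}}{m} = -\sum_j\log(1-q^{-x_j}),$$
which proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Corollary~\ref{finitepart}, the spaces $T_0(\cX)$ and $T_1(\cX)$ are direct sums of finite dimensional spaces on which $\Fr$ is invertible. We choose a logarithm to the base $q$ on each summand and extend it by $\Theta(v^{\nu}x) = v^{\nu}(\nu\omega x + \Theta(x))$. Since $\Fr$ commutes with $v$, this is a logarithm of Frobenius.

Now let $\Theta$ be any logarithm of Frobenius and let $e \in \{0,1\}$. Let $(\alpha_j)$ be the eigenvalues of $\Theta$ on $T_e(\cX)$, with multiplicities. Then $(q^{\alpha_j})$ is the family of eigenvalues of $\Fr$ on the spaces $H^i_{\rig}(\cX)$ with $i \equiv e \bmod 2$. By Theorem~\ref{comparison}, the $\alpha_j$ that belong to $H^i_{\rig}(\cX)$ have real part $i/2$, and by Proposition~\ref{trace}, their number is bounded by a polynomial in $i$. The eigenvalues of $(s-d)\cdot\id + \Theta$ on $T_{2*+e}(\cX) = T_e(\cX)[v^{\pm1}]$ are the numbers $s-d+\alpha_j+\nu\omega$. So Proposition~\ref{regularized} applies for every $s \in \C$. It shows that the anomalous dimension is zero and that
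$${\det}_{\infty}((s-d)\cdot\id + \Theta \mid T_{2*+e}(\cX)) = \prod_{i \equiv e \bmod 2}\det(\id - q^{d-s}\Fr^{-1} \mid H^i_{\rig}(\cX)).$$
The right-hand side is entire, and by Theorem~\ref{comparison}, it is independent of $\iota$. Its zeros lie on the lines $\operatorname{Re}(s) = d-i/2$ with $i \equiv e \bmod 2$, so the two determinants have no common zero. By~\eqref{product}, their quotient is $\zeta(\cX,s)$.
\end{proof}

\begin{corollary}\label{criterion}
Let $\cX$ be a smooth stack of pure dimension that admits a proper morphism to a stack $\cY$ with an adequate moduli space $M$. Suppose that $M$ is proper over an affine scheme. The following are equivalent.
\begin{enumerate}
\item The determinants in Theorem~\ref{main} exist, and their quotient is $\zeta(\cX,s)$.
\item The algebra $\Gamma(\cX,\cO)$ is finite dimensional.
\item The stack $\cX$ is semiproper.
\end{enumerate}
\end{corollary}

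\begin{proof}
Theorem~\ref{main} shows that~(3) implies~(1), and Theorem~\ref{failure} shows that~(1) implies~(2). If~(2) holds, then the map from $\cX$ to the affine scheme factors through a finite closed subscheme. Let $\cY'$ and $M'$ be its preimages in $\cY$ and $M$. Then $\cX$ is proper over $\cY'$, and by~(A1), the stack $\cY'$ has an adequate moduli space that is finite over the proper space $M'$. This proves~(3).
\end{proof}

\end{document}
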